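\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title[Parabolic induction and restriction without completions]
{Parabolic induction and restriction for rational Cherednik algebras
without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

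Many results on category $\cO$ for rational Cherednik algebras are proved by
reduction to parabolic subgroups. The Cherednik algebra of a parabolic subgroup
is not naturally a subalgebra of the original one, so the functors which perform
this reduction have to be constructed indirectly. This was done by Bezrukavnikov
and Etingof \cite{BE}. The goal of this paper is to give a short and elementary
proof of their main theorem.

To state it, let $\h$ be a finite dimensional complex vector space,
$W\subset GL(\h)$ any finite subgroup, and $c$ any conjugation invariant
function on the reflections in $W$. Let $\cO_c(W,\h)_0$ be category $\cO$ for the
rational Cherednik algebra $H=H_c(W,\h)$. Fix $b\in\h$, let $W'=W_b$ be its
stabilizer, and let $c'$ be the restriction of $c$ to $W'$.

\begin{theorem}[\cite{BE}, Proposition 3.9(i) and Theorem 3.10]\label{main}
Parabolic restriction and induction are well defined exact functors
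\begin{align*}
\Res_b&:\cO_c(W,\h)_0\to\cO_{c'}(W',\h/\h^{W'})_0,\\
\Ind_b&:\cO_{c'}(W',\h/\h^{W'})_0\to\cO_c(W,\h)_0,
\end{align*}
and $\Ind_b$ is right adjoint to $\Res_b$.
\end{theorem}

The proof in \cite{BE} (see also \cite{EM}, Section 5) has two stages. First,
$H$ is completed along the orbit $Wb$, and the completion is identified with a
matrix algebra over a completion of $H'=H_{c'}(W',\h)$. In \cite{BE} this is
left to a direct computation and explained by means of Dunkl operators. Detailed
proofs using Dunkl operators, in formal and \'etale settings, were given by
Wilcox \cite{Wi} and by Griffeth, Gusenbauer, Juteau and Lanini \cite{GGJL}.
Second, one passes between category $\cO$, categories of complete modules, and
Whittaker modules, using completion, Jacquet and duality functors.

We do not enlarge the algebra at all. Suppose that an $H$-module $V$ is the sum
of its generalized $\CC[\h]$-eigenspaces $V_p$, $p\in Wb$, and write the action
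of $y\in\h$ as a block matrix. The defining relations then determine the
off-diagonal blocks, and what remains of them says exactly that the diagonal
block on $V_b$ defines an action of $H'$. So $V\mapsto V_b$ is an equivalence of
categories (Theorem \ref{block}). Each of $\Res_b$, $\Ind_b$ is obtained by
placing this equivalence, or its inverse, between two duality functors, and
adjointness amounts to reading a bilinear form in two ways.

This argument occupies Section 2 and Subsections 3.1, 3.2. It does not involve
Dunkl operators, the PBW theorem, sheaves of algebras, or completions. Its only
outside ingredients are the Artin--Rees lemma and Kashiwara's lemma for the Weyl
algebra. In Subsection 3.3 we check that our functors are those of \cite{BE}.
Since the latter are defined through the isomorphism of completions
(\cite{BE}, Theorem 3.2), we deduce that isomorphism as well; this is the one
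place where the PBW theorem is used. In Section 4 we recover the description of
aspherical parameters (\cite{BE}, Theorem 4.1). No result of \cite{BE} is
assumed. We do not discuss the dependence of the functors on $b$, or their
biadjointness, for which see \cite{Sh,Lo}.

\medskip

{\bf Remark.} Several ideas below are borrowed. The formula for the off-diagonal
blocks, and the use of duality to get exactness, come from \cite{BE}. Cutting by
the idempotent of $b$ appears in \cite{Wi}, Section 2, and \cite{GGJL},
Section 3; these are the closest earlier works, and the latter expresses the
Dunkl operators of $W'$ through diagonal blocks. Reduction to the stabilizer of
an eigenvalue goes back to Lusztig \cite{Lu}. The Jacobi identity is used as in
the proof of commutativity of Dunkl operators in \cite{EM}, Subsection 2.5. The
arguments with the Euler element are standard \cite{Gi,GGOR}. Our contribution is
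the direct proof of Theorem \ref{block}, and the resulting derivation of Theorem
\ref{main} from the defining relations.

\section{Rational Cherednik algebras}

\subsection{Definitions and symmetries}\label{defs}

Let $S\subset W$ be the set of reflections. For $s\in S$, choose generators
$\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ of the images of $s-1$, with
$(\alpha_s,\alpha_s^\vee)=2$. Define $\lambda_s$ by
$s(\alpha_s)=\lambda_s\alpha_s$, and put $\kappa_s=2c_s/(1-\lambda_s)$. The
letter $s$ in a sum always denotes a reflection.

The algebra $H=H_c(W,\h)$ is generated by $W$, $x\in\h^*$ and $y\in\h$, subject
to the relations of $\CC W\ltimes T(\h\oplus\h^*)$ and
\begin{equation}\label{rel}
[y,x]=(y,x)-\sum_s c_s(y,\alpha_s)(x,\alpha_s^\vee)s,
\end{equation}
together with $[x,x']=[y,y']=0$. The elements $x$ generate $\CC[\h]$, the
elements $y$ generate $\CC[\h^*]$, and reordering monomials shows that
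$$
H=\CC[\h]\cdot\CC W\cdot\CC[\h^*]=\CC[\h^*]\cdot\CC W\cdot\CC[\h].
$$
Since $x-s(x)=\frac12(1-\lambda_s)(x,\alpha_s^\vee)\alpha_s$, we have
\begin{equation}\label{sx}
\kappa_s[s,x]=-c_s(x,\alpha_s^\vee)\alpha_s s.
\end{equation}
Let $x_i,y_i$ be dual bases. By \eqref{rel}, \eqref{sx} and the analog of
\eqref{sx} for $y$, the Euler element
$$
\bh=\sum_i x_iy_i+\sigma,\qquad
\sigma=\tfrac12\dim\h-\sum_s\kappa_s s\in\CC W,
$$
satisfies $[\bh,x]=x$ and $[\bh,y]=-y$.

The substitution $(x,y,w)\mapsto(x,-y,w)$ is an isomorphism
$H_c(W,\h)\to H_c(W,\h^*)$. The substitution $(x,y,w)\mapsto(x,-y,w^{-1})$ is an
anti-isomorphism $H_c(W,\h)\to H_{\bar c}(W,\h)$, where $\bar c_s=c_{s^{-1}}$.
Thus a statement proved for all $(W,\h,c)$ remains true if we interchange $\h$
with $\h^*$, or left modules with right modules. We use these symmetries freely.

\subsection{Category $\cO$ and Whittaker modules}

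Let $\m_p\subset\CC[\h]$ be the maximal ideal of $p\in\h$. For an $H$-module $V$,
let $V_p$ be the space of vectors killed by a power of $\m_p$, and put
$V_{Wb}=\bigoplus_{p\in Wb}V_p$. The group $W$ permutes the summands
transitively.

\begin{lemma}\label{sub}
$V_{Wb}$ is an $H$-submodule of $V$. If it is finitely generated over $H$, then
it is finitely generated over $\CC[\h^*]$.
\end{lemma}

\begin{proof}
Any finite subset of $V_{Wb}$ lies in a finite dimensional subspace
$U\subset V_{Wb}$ stable under $W$ and $\CC[\h]$. By \eqref{rel},
$xyu\equiv yxu$ modulo $U$ for $u\in U$. So $U+\h U$ is a $\CC[\h]$-module, and
$(U+\h U)/U$ is a quotient of a direct sum of copies of $U$. Hence
$\h U\subset V_{Wb}$. The second claim holds because $HU=\CC[\h^*]U$.
\end{proof}

Let $\cO=\cO_c(W,\h)_0$ be the category of finitely generated \emph{left}
$H$-modules on which $\h$ acts locally nilpotently. Let $\cW_b$ be the category
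of finitely generated \emph{right} $H$-modules $V$ with $V=V_{Wb}$. By Lemma
\ref{sub}, objects of $\cO$ are finitely generated over $\CC[\h]$, and objects of
$\cW_b$ are finitely generated over $\CC[\h^*]$. In particular, both categories
are abelian.

\begin{lemma}\label{euler}
Let $M$ be a left $H$-module on which $\h$ acts locally nilpotently. Then $M$ is
the direct sum of the generalized eigenspaces $M[\mu]$ of $\bh$. If the space
$M^\h=\{v\in M:\h v=0\}$ is finite dimensional, then $M\in\cO$.
\end{lemma}

\begin{proof}
Let $q$ be the minimal polynomial of $\sigma\in\CC W$, and $\Lambda$ its set of
roots. On both $M^\h$ and $M/\h^*M$ the element $\bh$ acts as $\sigma$, so
$q(\bh)$ acts by zero.

If $\h^{k+1}v=0$, then $\h^kq(\bh-k)v=q(\bh)\h^kv=0$. By induction,
$q(\bh)q(\bh-1)\cdots q(\bh-k)v=0$. Thus $M=\bigoplus M[\mu]$, where $\mu$ runs
over $\Lambda+\mathbb Z_{\ge0}$. Since $q(\bh)$ kills $M/\h^*M$, we have
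$M[\mu]=\h^*M[\mu-1]$ for $\mu\notin\Lambda$. So $M$ is generated by
$\bigoplus_{\mu\in\Lambda}M[\mu]$. Finally, the kernel of the action map
$M[\mu]\to\Hom_\CC(\h,M[\mu-1])$ lies in $M^\h$. If $\dim M^\h<\infty$, it
follows by induction that every $M[\mu]$ is finite dimensional.
\end{proof}

\subsection{Duality}

The full dual of a left module is a right module, and conversely. For a left
module $L$, let $E(L)$ be the space of its $\h$-nilpotent vectors. For $M\in\cO$
and $V\in\cW_b$, set
$$
D_bM=(M^*)_{Wb},\qquad DV=E(V^*).
$$
These are $H$-modules by Lemma \ref{sub}.

\begin{proposition}\label{dual}
(i) The contravariant functors $D_b$ and $D$ are exact.

(ii) There is a natural isomorphism $\Hom_H(V,D_bM)=\Hom_H(M,DV)$.

(iii) One has $DV\in\cO$.

(iv) For $b=0$, the functors $D_0$ and $D$ are mutually inverse
anti-equivalences between $\cO$ and $\cW_0$.
\end{proposition}

\begin{proof}
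(i) Left exactness is clear. Let $M_1\subset M$ be a submodule, and let $\phi$ be
a functional on $M_1$ which kills $\m_p^kM_1$. By the Artin--Rees lemma, $\phi$
kills $M_1\cap\m_p^lM$ for some $l$. So it extends to a functional on $M$ killing
$\m_p^lM$, and $D_bM\to D_bM_1$ is onto. The same argument over $\CC[\h^*]$
applies to $D$.

(ii) Every homomorphism $V\to M^*$ lands in $D_bM$, and every homomorphism
$M\to V^*$ lands in $DV$. So both sides equal $(V\otimes_HM)^*$.

(iii) The space $(DV)^\h=(V/V\h)^*$ is finite dimensional, so Lemma \ref{euler}
applies.

(iv) By (iii) and symmetry, $D_0M\in\cW_0$. A finitely generated graded module
over a polynomial ring has finite dimensional components, and the functionals on
it which are killed by a power of the augmentation ideal form its graded dual.
Applying this to $M=\bigoplus M[\mu]$ over $\CC[\h]$, we get
$D_0M=\bigoplus M[\mu]^*$. Applying it to $D_0M$ over $\CC[\h^*]$, we get
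$DD_0M=M$. By symmetry, $D_0DV=V$ for $V\in\cW_0$.
\end{proof}

\section{The restriction and induction functors}

Recall that $W'=W_b$ and $H'=H_{c'}(W',\h)$. We write $\cO'$, $\cW'_0$, $D'_0$,
$D'$ for the above categories and functors for the algebra $H'$.

\subsection{Passing to a generalized eigenspace}

For a module $V=V_{Wb}$, let $\pi_p$ denote the projection onto $V_p$.

\begin{theorem}\label{block}
Let $V=V_{Wb}$ be an $H$-module. Then $V_b$ is an $H'$-module, on which $W'$ and
$\h^*$ act by restriction and $y\in\h$ acts by $\pi_by\pi_b$. The functor
$V\mapsto V_b$ is an equivalence from the category of $H$-modules $V$ with
$V=V_{Wb}$ to the category of $H'$-modules $N$ with $N=N_b$.
\end{theorem}

\begin{proof}
If we forget the action of $\h$, then $V\mapsto V_b$ is an equivalence, with
inverse $N\mapsto\CC W\otimes_{\CC W'}N$. So let us fix a
$\CC W\ltimes\CC[\h]$-module $V=V_{Wb}$, and compare the ways of extending it to
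an $H$-module with the ways of extending $V_b$ to an $H'$-module.

Call an operator $A$ on $V$ \emph{diagonal} if it equals its diagonal part
$A^\circ=\sum_p\pi_pA\pi_p$. There are no nonzero $\CC[\h]$-linear maps
$V_p\to V_{p'}$ for $p\ne p'$. Therefore
\begin{equation}\label{diag}
\text{if $[A,x]$ is diagonal for all $x\in\h^*$, then $A$ is diagonal.}
\end{equation}

\emph{Step 1: the relation \eqref{rel}.} If $sp\ne p$, then $\alpha_s$ is
invertible on $V_{sp}$. So for $a\in\h$ we can define an operator $T_a$ on $V$ by
$$
T_av=\sum_{s\notin W_p}\kappa_s(a,\alpha_s)\,\alpha_s^{-1}sv,\qquad v\in V_p.
$$
The linear map $a\mapsto T_a$ is $W$-equivariant, and $T_a^\circ=0$. By
\eqref{sx},
$$
[T_a,x]v=-\sum_{s\notin W_p}c_s(a,\alpha_s)(x,\alpha_s^\vee)sv,\qquad v\in V_p.
$$
Let $a\mapsto Y_a$ be any $W$-equivariant linear map $\h\to\End_\CC V$, and write
$Y_a=Z_a+T_a$. Then the $Y_a$ satisfy \eqref{rel} if and only if, for all $p$,
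\begin{equation}\label{relp}
[Z_a,x]v=(a,x)v-\sum_{s\in W_p}c_s(a,\alpha_s)(x,\alpha_s^\vee)sv,\qquad v\in V_p.
\end{equation}
The right side lies in $V_p$. So by \eqref{diag} the $Z_a$ are then diagonal,
that is, $Z_a=Y_a^\circ$. Now a $W$-equivariant family of diagonal operators is
the same thing as a $W'$-equivariant family of operators on $V_b$. For such a
family it suffices to impose \eqref{relp} at $p=b$, where it is the relation
\eqref{rel} for $H'$. Thus $Y_a\mapsto\pi_bY_a\pi_b$ is a bijection between the
equivariant solutions of \eqref{rel} for $W$ on $V$ and those for $W'$ on $V_b$.

\emph{Step 2: commutativity.} We claim that any such solution satisfies
\begin{equation}\label{comm}
[Y_a,Y_{a'}]=[Z_a,Z_{a'}].
\end{equation}
Put $a_s=(a',\alpha_s)a-(a,\alpha_s)a'$. This vector lies in $\ker\alpha_s$, so it
is fixed by $s$. By \eqref{rel} and the Jacobi identity,
$$
[[Y_a,Y_{a'}],x]=-\sum_sc_s(x,\alpha_s^\vee)[Y_{a_s},s]=0.
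$$
So $[Y_a,Y_{a'}]$ is diagonal by \eqref{diag}, and hence equals
$[Z_a,Z_{a'}]+[T_a,T_{a'}]^\circ$.

On $V_p$, the operator $(T_aT_{a'})^\circ$ is the sum of the terms
$$
\kappa_t\kappa_s(a,\alpha_t)(a',\alpha_s)\,\alpha_t^{-1}t\,\alpha_s^{-1}s
$$
over the pairs of reflections with $sp\ne p$ and $tsp=p$. For such a pair, the
nonzero vector $sp-p$ lies in the images of both $s-1$ and $t-1$. Hence $s$ and
$t$ fix the same hyperplane, namely the orthogonal complement of this vector for
a $W$-invariant Hermitian inner product. So $\alpha_t$ is proportional to
$\alpha_s$, and each term is symmetric in $a,a'$. Thus $[T_a,T_{a'}]^\circ=0$,
which proves \eqref{comm}.

By \eqref{comm} and equivariance, the $Y_a$ commute on $V$ if and only if the
$Z_a$ commute on $V_b$. So Step 1 gives a bijection between $H$-module structures
on $V$ and $H'$-module structures on $V_b$. Finally, a morphism of
$\CC W\ltimes\CC[\h]$-modules commutes with the $T_a$. So it commutes with the
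$Y_a$ if and only if its restriction to $V_b$ commutes with the $Z_a$.
\end{proof}

Since $W'$ fixes $b$, the substitution $x\mapsto x-(x,b)$ is an automorphism of
$H'$. For a right $H$-module $V=V_{Wb}$, let $\Psi V$ be the right $H'$-module
$V_b$ twisted by this automorphism, so that $\h^*$ acts on it locally
nilpotently.

\begin{corollary}\label{whit}
(i) The functor $\Psi$ restricts to an equivalence $\cW_b\to\cW'_0$.

(ii) If $M\in\cO$, then $D_bM\in\cW_b$.
\end{corollary}

\begin{proof}
(i) A module is finitely generated if and only if it is not a directed union of
proper submodules. The equivalence of Theorem \ref{block} identifies the lattices
of submodules, so it preserves this property in both directions.

(ii) The vectors of $\Psi D_bM$ killed by $\h^*$ form the finite dimensional
space $(M/\m_bM)^*$. By Lemma \ref{euler} for $H'$, the module $\Psi D_bM$ is
finitely generated, and hence so is $D_bM$.
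\end{proof}

\subsection{Exactness and adjointness}

The $W'$-invariant splitting $\h\cong(\h/\h^{W'})\oplus\h^{W'}$ presents $H'$ as
the tensor product of $H_{c'}(W',\h/\h^{W'})$ and the Weyl algebra of
$U=\h^{W'}$. Kashiwara's lemma (\cite{HTT}, Theorem 1.6.1), after Fourier
transform, says the following. If $U$ acts locally nilpotently on a module $N$
over this Weyl algebra, and $\zeta(N)=\{v\in N:Uv=0\}$, then the multiplication
map $\CC[U]\otimes\zeta(N)\to N$ is bijective. So we have an equivalence
$$
\zeta:\cO'\to\cO_{c'}(W',\h/\h^{W'})_0,\qquad \zeta^{-1}(N)=\CC[U]\otimes N.
$$
Now define
\begin{equation}\label{def}
\Res_b=\zeta\circ D'\circ\Psi\circ D_b,\qquad
\Ind_b=D\circ\Psi^{-1}\circ D'_0\circ\zeta^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} for the functors \eqref{def}]
By Proposition \ref{dual} and Corollary \ref{whit}, the functors
$D_b:\cO\to\cW_b$ and $D:\cW_b\to\cO$ are well defined and exact. The other
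factors in \eqref{def} are equivalences or anti-equivalences. So $\Res_b$ and
$\Ind_b$ are exact, and take values in the stated categories. Moreover,
$\Phi=\zeta D'\Psi$ is an anti-equivalence, with $\Res_b=\Phi D_b$ and
$\Ind_b=D\Phi^{-1}$. Hence, by Proposition \ref{dual}(ii),
\begin{align*}
\Hom(\Res_bM,N)&=\Hom(\Phi^{-1}N,D_bM)\\
&=\Hom(M,D\Phi^{-1}N)=\Hom(M,\Ind_bN).\qedhere
\end{align*}
\end{proof}

\begin{remark}
With $\h$ and $\h^*$ interchanged, Corollary \ref{whit}(i) followed by $\zeta$
gives the description of Whittaker modules in \cite{BE}, Corollary 3.3.
\end{remark}

\subsection{Comparison with the original construction}

It remains to identify \eqref{def} with the functors of \cite{BE}, so we recall
their setting. Let $I\subset\CC[\h]$ be the ideal of $Wb$, and $R$ the $I$-adic
completion of $\CC[\h]$; it contains the idempotents $\pi_p$. The completion of
$H$ at $b$ is $\widehat H=R\otimes_{\CC[\h]}H$. Its product is given by the rule
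\begin{equation}\label{yf}
[y,f]=\partial_yf-\sum_s\kappa_s(y,\alpha_s)\frac{f-s(f)}{\alpha_s}\,s,
\qquad f\in R,
\end{equation}
which for polynomial $f$ follows from \eqref{rel} and the Leibniz rule. Let
$\widehat H'$ be the completion of $H'$ at $b$. Translation by $b$ identifies it
with the completion at $0$, which is the one used in \cite{BE}. Let
$P=\Fun_{W'}(W,\widehat H')$ be the space of functions $\varphi$ with
$\varphi(w'w)=w'\varphi(w)$ for $w'\in W'$. It is a free right
$\widehat H'$-module, so $\End_{\widehat H'}(P)$ is a matrix algebra over
$\widehat H'$.

\begin{proposition}[\cite{BE}, Theorem 3.2]\label{theta}
There is an isomorphism $\theta:\widehat H\to\End_{\widehat H'}(P)$ such that,
for $u\in W$, $f\in R$ and $y\in\h$,
$$
(\theta(u)\varphi)(w)=\varphi(wu),\qquad
(\theta(f)\varphi)(w)=w(f)\varphi(w),
$$
$$
(\theta(y)\varphi)(w)=w(y)\varphi(w)+\sum_{s\notin W'}
\kappa_s\frac{(w(y),\alpha_s)}{\alpha_s}\bigl(\varphi(sw)-\varphi(w)\bigr).
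$$
Here the functions $w(f)$ and $1/\alpha_s$ are expanded at $b$.
\end{proposition}

\begin{proof}
Every $H$-module $V=V_{Wb}$ is an $\widehat H$-module, since
$V=R\otimes_{\CC[\h]}V$. The PBW theorem (\cite{EG}, Theorem 1.3) states that
the multiplication map $\CC[\h^*]\otimes\CC W\otimes\CC[\h]\to H$ is bijective.
So $H/HI^k=\CC[\h^*]\otimes\CC W\otimes R/I^kR$, and a nonzero element of
$\widehat H=\CC[\h^*]\cdot\CC W\cdot R$ does not kill the class of $1$ in this
module for large $k$. Thus $\widehat H$ acts faithfully on the family of all
modules $V=V_{Wb}$. In the same way, by Theorem \ref{block},
$\End_{\widehat H'}(P)$ acts faithfully on the family of all modules
$P\otimes_{\widehat H'}V_b=\Fun_{W'}(W,V_b)$.

Identify $V$ with $\Fun_{W'}(W,V_b)$ by sending $v$ to the function
$\varphi(w)=\pi_bwv$. Then $W$ and $R$ act by the first two formulas. The
decomposition $Y_a=Z_a+T_a$ shows that $y$ acts by
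$$
(y\varphi)(w)=w(y)\varphi(w)+\sum_{s\notin W'}
\kappa_s\frac{(w(y),\alpha_s)}{\alpha_s}\varphi(sw).
$$
By faithfulness, we get an embedding
$\theta_0:\widehat H\to\End_{\widehat H'}(P)$. Its image contains the matrix
units $w_i\pi_bw_j^{-1}$, where the $w_i$ represent $W/W'$. It also contains the
corner entries $\pi_bf$, $\pi_bw'$ ($w'\in W'$) and $\pi_by\pi_b$, which generate
$\widehat H'$. So $\theta_0$ is onto.

Finally, the power series
$g=\prod_{s\notin W'}(\alpha_s/\alpha_s(b))^{\kappa_s}$ at $b$ is invertible and
$W'$-invariant. By \eqref{yf} for $H'$, in $\widehat H'$ we have
$$
gyg^{-1}=y-\sum_{s\notin W'}\kappa_s\frac{(y,\alpha_s)}{\alpha_s}.
$$
Hence $\theta=g\,\theta_0(\cdot)\,g^{-1}$ is given by the required formulas.
\end{proof}

For an $\widehat H$-module $L$, let $F(L)=\pi_bL$. We regard it, through $\theta$
and translation by $b$, as a module over the completion of $H'$ at $0$. By
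Proposition \ref{theta}, $F$ is an equivalence. The functors of \cite{BE},
Subsection 3.5, are
$$
M\mapsto\zeta EF(\widehat M_b),\qquad
N\mapsto EF^{-1}\bigl((\zeta^{-1}N)^{\wedge}_0\bigr),
$$
where $\widehat M_b=R\otimes_{\CC[\h]}M$, and $(\cdot)^\wedge_0$ is completion at
$0$.

\begin{proposition}
These functors are isomorphic to $\Res_b$ and $\Ind_b$ as defined in
\eqref{def}.
\end{proposition}

\begin{proof}
Multiplication by $g$ shows that replacing $\theta$ by $\theta_0$ does not change
$F$ up to isomorphism. After this replacement, $y$ acts on $F(L)$ by
$\pi_by\pi_b$. Transposition takes diagonal blocks to diagonal blocks, so
$F(V^*)=(\Psi V)^*$ for $V\in\cW_b$.

The space $D_bM$ is the union of the finite dimensional spaces $(M/I^kM)^*$.
Hence $\widehat M_b=(D_bM)^*$, and $EF(\widehat M_b)=D'\Psi D_bM$. This settles
the case of restriction.\footnote{In the definition of restriction, \cite{BE}
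takes the vectors finite under the Euler element, rather than the $\h$-nilpotent
ones. The result is the same: $F(\widehat M_b)=\prod_\mu K[\mu]$ for
$K=D'\Psi D_bM$, and both procedures give $K$.}
Likewise, $(\zeta^{-1}N)^\wedge_0=(D'_0\zeta^{-1}N)^*$, which equals $F(V^*)$ for
$V=\Psi^{-1}D'_0\zeta^{-1}N$. So the second functor sends $N$ to
$E(V^*)=\Ind_bN$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Aspherical parameters}

Let $e\in\CC W$ and $e'\in\CC W'$ be the symmetrizers. Let $\Sigma(W,\h)$ be the
set of $c$ for which some nonzero $M\in\cO_c(W,\h)_0$ satisfies $eM=0$. Let
$FDA(W,\h)$ be the set of $c$ for which some nonzero finite dimensional
$H$-module is killed by $e$.

\begin{theorem}[\cite{BE}, Theorem 4.1]\label{asph}
(i) One has $c\in\Sigma(W,\h)$ if and only if $HeH\ne H$.

(ii) One has
$$
\Sigma(W,\h)=FDA(W,\h)\cup
\bigcup_b\{c:\ c|_{W_b}\in\Sigma(W_b,\h/\h^{W_b})\},
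$$
where the union may be taken either over all $b\in\h$ or over all $b\ne0$.
\end{theorem}

Part (i) is essentially due to \cite{BEG}; see also \cite{Gi}. We follow the
argument of \cite{BE}, making explicit the homogeneity on which it depends.

\begin{proof}
(i) If $M\ne0$ and $eM=0$, then $HeH$ kills $M$, so it is proper. Conversely,
suppose that $B=H/HeH\ne0$. The left module $B/B\h$ is killed by $e$. It is
generated by a vector killed by $\h$, so it lies in $\cO$ by Lemma \ref{sub}. We
must show that it is nonzero.

Let $Q=\CC[\h]\otimes\CC[\h^*]$ act on $B$, the first factor on the left and the
second on the right. Then $B$ is generated over $Q$ by the image of $\CC W$.
Commutator with right multiplication by $\bh$ acts on $Q$ as the degree operator
of the second factor. So the annihilator of $B$ in $Q$ is homogeneous for this
degree. If $B=B\h$, then by Nakayama's lemma the annihilator contains an element
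of $1+Q\h$. It then contains $1$, which is a contradiction.

(ii) A module $V\in\cW_b$ is induced from $V_b$ as a $W$-module. So $Ve=0$ if and
only if $(\Psi V)e'=0$. By Proposition \ref{dual}(iv) and the formula for
$\zeta^{-1}$, this holds if and only if $e'\Phi V=0$, where $\Phi=\zeta D'\Psi$
is the anti-equivalence of Subsection 3.2.

Finite dimensional modules lie in $\cO$, because $[\bh,y]=-y$. So
$FDA(W,\h)\subset\Sigma(W,\h)$. Next, let $b$ be arbitrary, and let
$N\in\cO_{c'}(W',\h/\h^{W'})_0$ be nonzero with $e'N=0$. Then $\Phi^{-1}N$ is a
nonzero right $H$-module killed by $e$. So $HeH\ne H$, and $c\in\Sigma(W,\h)$ by
(i).

Conversely, let $M\in\cO$ be nonzero with $eM=0$. If $M$ is finite dimensional,
then $c\in FDA(W,\h)$. Otherwise $M/\m_bM\ne0$ for some $b\ne0$. Then $D_bM$ is
nonzero and killed by $e$, so $\Res_bM=\Phi D_bM$ is nonzero and killed by $e'$.
\end{proof}

\end{document}
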